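\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\hy}{\mathbb{H}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complexes}{\mathbb{C}}
\newcommand{\sinfty}{S^2_\infty}
\newcommand{\Mt}{\widetilde M}
\newcommand{\vis}{\mathcal{T}}

\begin{document}
\title{Deformations of acylindrical 3-manifolds:\\ a short proof of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Thurston's theorem that $\AH(M)$ is compact when
$M$ is an acylindrical $3$-manifold, and of its extension to pared
manifolds. The proof follows finitely many ideal triangles on the boundary
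of $M$. Its two main steps are a pigeonhole argument and an application of
Stokes' theorem.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A hyperbolic $3$-manifold of infinite volume usually has many deformations.
Thurston \cite{Th1} discovered that, in the absence of essential cylinders,
they cannot escape to infinity:

\begin{theorem}[Acylindrical Implies Compact]\label{main}
The space $\AH(M)$ is compact for every compact acylindrical
$3$-manifold $M$.
\end{theorem}

Here $M$ need not be orientable, and its boundary may contain tori. The
version with prescribed cusps is theorem \ref{pared}.

We know of two kinds of proof, both surveyed by Lecuire \cite{Le}. Thurston
maps a triangulation of $M$ to each hyperbolic manifold by ideal simplices,
and cuts $M$ where the simplices degenerate. He caps off the pieces by a
series of surgeries and shows that the result maps to $M$ with degree one.
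To control the boundary he proves the uniform injectivity theorem, which
rests on the structure of geodesic laminations and on geometric limits of
pleated surfaces. Morgan and Shalen \cite{MS} instead obtain an action on an
$\reals$-tree from a divergent sequence, and exclude it by their theory of
measured laminations in $3$-manifolds. Bestvina \cite{Be} and Paulin
\cite{Pa} shortened the construction of the tree. The second step can be
replaced by the Rips machine \cite{BF}, which applies much more generally,
but that step is long in either form.

The proof given here is of the first kind. It goes as follows. Cut
$\partial M$ into ideal triangles, and conjugate a sequence of
representations so that one lifted triangle stays fixed. Call a triangle
\emph{visible} if it does not collapse in the limit, and let $G$ be the
subgroup on which the representations converge. Because $\partial M$ is a
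boundary, every $G$-invariant $2$-cocycle sums to zero over the visible
triangles. We use this one identity twice. Applied to a coboundary, it shows
that the sides of the visible triangles match up in $\hy^3$. A pigeonhole
argument then shows that they match up on the boundary surfaces too. If $G$
had infinite index, the area form of $\partial M$ would extend to a closed
form on the corresponding cover of $M$. This would give a cocycle positive
on every visible triangle, contrary to the identity.

Much of the plan is Thurston's: spiralling ideal triangles, pleated boundary
surfaces, regluing the triangles which survive, the use of area, and the
passage through a subgroup of finite index. Proposition \ref{adjacent} is
the case of his uniform injectivity theorem that we need, and we prove it
directly. Rees \cite[\S3.5]{Re} earlier proved a version of that theorem
without geometric limits. The counting in lemma \ref{common} is of a kind
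familiar from intersections of quasiconvex subgroups \cite{Sh}, and the sum
over cosets in proposition \ref{identity} is the usual transfer. What we
believe to be new is the use of these cocycles in place of the whole
three-dimensional construction. No tetrahedron has to be examined, and no
surgery is performed.

From outside we use J{\o}rgensen's inequality and the standard construction
of a pleated surface from a pants decomposition. As in \cite{Th1}, the case
of finite volume is an instance of Mostow--Prasad rigidity. The compact core
theorem enters only in checking that $M$ is atoroidal, which is often taken
as a hypothesis.

\section{Representations and axes}

Let $M$ be a compact connected $3$-manifold, with fundamental group $\Gamma$
and universal cover $\Mt$. A point of $\AH(M)$ is a complete hyperbolic
$3$-manifold marked by a homotopy equivalence from $M$. We regard it as a
conjugacy class of discrete faithful representations
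$\Gamma\to\Isom(\hy^3)$, with the topology of convergence on generators.
A \emph{cylinder} is a $\pi_1$-injective map
$(S^1\times I,S^1\times\partial I)\to(M,\partial M)$. The manifold is
\emph{acylindrical} if its boundary components are $\pi_1$-injective and
every cylinder is homotopic into $\partial M$ as a map of pairs.

We may suppose that $\AH(M)$ is nonempty and that $\Gamma\ne1$. Then $M$ is
aspherical, $\Gamma$ is torsion-free, and no boundary component has positive
Euler characteristic. Since $\AH(M)$ is second countable, it suffices to
show that a sequence of representations $\rho_k$ has a subsequence
convergent up to conjugacy. Subsequences will not be renamed.

By a \emph{Kleinian group} we mean a torsion-free discrete subgroup of
$\PSL_2(\complexes)$. We use two standard facts about such a group.
\begin{itemize}
\item[(K1)] Two nontrivial elements commute if and only if they have a common
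fixed point on $\sinfty$, and then they have the same fixed points. The
stabilizer of a point of $\sinfty$ is free abelian of rank at most two.
\item[(K2)] For each $R$ there is an $\epsilon>0$, independent of the group,
with the following property. If a nontrivial element moves $x\in\hy^3$ less
than $\epsilon$, then all elements which move $x$ at most $R$ commute.
\end{itemize}
For (K2), note that a bounded power of the given element is close to the
identity, and apply J{\o}rgensen's inequality \cite{Jo} and (K1).

The first assertion of the next lemma goes back to Chuckrow \cite{Ch} and
J{\o}rgensen, and the second is in \cite{Th1}.

\begin{lemma}[Subgroup Convergence]\label{subgroup}
Suppose that the $\rho_k$ converge on a nonabelian subgroup $G\subset\Gamma$
on which they preserve orientation. Then the limit is discrete and faithful.
If $G$ has finite index, a subsequence converges on $\Gamma$ to a discrete
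faithful representation.
\end{lemma}

\begin{proof}
Fix $o\in\hy^3$. Two noncommuting elements of $G$ move $o$ by bounded
amounts. By (K2), the isometries $\rho_k(\gamma)$ with $\gamma\neq1$ avoid a
fixed neighborhood of the identity. So any limit, on any subgroup, is
discrete and faithful.

Let $G$ have finite index, and let $\gamma\in\Gamma$. The group
$H=G\cap\gamma G\gamma^{-1}$ is nonabelian by (K1). Each of its elements
moves both $o$ and $\rho_k(\gamma)o$ by bounded amounts. By convexity of
displacement, the same bound holds on the segment between them. If these
segments had unbounded length, they would subconverge to a ray whose
endpoint is fixed by the limit of $H$, contrary to (K1). Thus
$\rho_k(\gamma)$ is bounded for every $\gamma$.
\end{proof}

Acylindricity passes to finite covers. By the lemma, we may therefore assume
that $M$ is oriented and that the $\rho_k$ take values in
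$\PSL_2(\complexes)$. Suppose that $\partial M$ is empty or consists of tori.
These tori give distinct cusps, by acylindricity, and their sum is
null-homologous, so the hyperbolic manifolds have finite volume. The theorem
of Mostow and Prasad \cite{Mo,Pr} then says that the $\rho_k$ are all
conjugate. \emph{From now on, $\partial M$ has a component of genus at least
two.}

Fix a hyperbolic metric on every such component. The components of
$\partial\Mt$ which cover tori will be called \emph{torus planes}. An
\emph{axis} of a nontrivial element $g\in\Gamma$ is a $g$-invariant geodesic
in one of the other components.

\begin{lemma}[Axes Are Unique]\label{axes}
A nontrivial element $g\in\Gamma$ has at most one axis. If it has one, the
centralizer of $g$ is the stabilizer of that axis. This group is cyclic and
preserves both sides of the axis in $\partial\Mt$.
\end{lemma}

\begin{proof}
Two axes project to closed geodesics in the boundary of
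$\Mt/\langle g\rangle$, and these are the ends of a cylinder. By
acylindricity they are freely homotopic in $\partial\Mt/\langle g\rangle$, so
they coincide. It follows that the centralizer of $g$ preserves the axis.
The stabilizer of the axis acts freely and discretely on it, hence as a
cyclic group of translations. It preserves the sides because it preserves
the orientation of $\partial\Mt$.
\end{proof}

\begin{lemma}[Tori Are Peripheral]\label{tori}
Every abelian subgroup of rank two in $\Gamma$ preserves a torus plane.
\end{lemma}

This says that $M$ is atoroidal. Its proof is independent of the main
argument and is given in \S\ref{cusps}.

\section{Visible triangles}

Decompose the hyperbolic part of $\partial M$ into pairs of pants along
oriented closed geodesics, and cut each pair of pants into two right-angled
hexagons. Call the lifts of the pants curves to $\partial\Mt$ \emph{lines},
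and let $V$ be the set of all lines and torus planes. A lifted hexagon has
alternate sides on three lines. We call it a \emph{boundary triangle} and
write it as $\sigma=(l_0,l_1,l_2)$, in the cyclic order given by the
orientation of $\partial M$. The group $\Gamma$ permutes the boundary
triangles freely, with finitely many orbits.

Define a $\rho_k$-equivariant map $\phi_k:V\to\sinfty$ as follows. A line
goes to the attracting or parabolic fixed point of the elements which
translate it forward. A torus plane goes to the fixed point of its
stabilizer. By lemma \ref{axes} and (K1), the three lines of a boundary
triangle have distinct images.

Conjugate the $\rho_k$ so that one chosen boundary triangle always maps to
$(0,1,\infty)$. Since $V$ is countable, we may assume that $\phi_k$ converges
pointwise to a map $\phi$. Put
$$Y=\phi(V),\qquad
G=\{\gamma\in\Gamma:\rho_k(\gamma)\text{ converges}\},\qquad
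\rho=\lim\rho_k|_G .$$
Then $G$ acts on $Y$ through $\rho$, and $\phi$ is $G$-equivariant. Our aim
is to show that $G$ is nonabelian and has finite index.

A triple $\tau$ of elements of $V$ is \emph{visible} if $\phi(\tau)$ consists
of three distinct points. A M\"obius transformation depends continuously on
a triple of distinct points and its image. Therefore
\begin{equation}\label{coset}
\text{if $\tau$ is visible, then $\gamma\tau$ is visible if and only if
$\gamma\in G$.}
\end{equation}
Let $\vis$ be the set of visible boundary triangles. It is nonempty, and
$\vis/G$ is finite by \eqref{coset}.

By a \emph{cocycle} on a set we mean an alternating real function $\Theta$ of
triples such that
$\Theta(b,c,d)-\Theta(a,c,d)+\Theta(a,b,d)-\Theta(a,b,c)=0$.

\begin{proposition}[Visible Triangles Bound]\label{identity}
Every $G$-invariant cocycle $\Theta$ on $Y$ satisfies
$$\sum_{\sigma\in\vis/G}\Theta(\phi(\sigma))=0 .$$
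\end{proposition}

\begin{proof}
For a triple $\tau$ in $V$, set
$$\Theta'(\tau)=\sum_{G\gamma\,\in\, G\backslash\Gamma}
\Theta(\phi(\gamma\tau)).$$
By \eqref{coset}, at most one term is nonzero. Thus $\Theta'$ is a
$\Gamma$-invariant cocycle on $V$. The sum in the statement is the sum of
$\Theta'$ over the $\Gamma$-orbits of all boundary triangles.

Triangulate $M$ so that the hexagons are subcomplexes, and label the vertices
of $\Mt$ equivariantly by elements of $V$. A vertex on a line or torus plane
is labelled by that line or plane. Any other vertex on a side of a hexagon
gets one of the two lines joined by that side. A vertex inside a hexagon gets
one of its three lines. The remaining labels are arbitrary.

Through the labels, $\Theta'$ defines a simplicial $2$-cocycle on $M$, which
vanishes on the boundary tori. On a lifted hexagon $\sigma$ the labels define
a map of degree one to the triangle $(l_0,l_1,l_2)$, so the cocycle takes the
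value $\Theta'(\sigma)$ there. Its total value on $\partial M$ is zero, by
Stokes' theorem.
\end{proof}

The \emph{sides} of $(y_0,y_1,y_2)$ are the ordered pairs $(y_0,y_1)$,
$(y_1,y_2)$, $(y_2,y_0)$.

\begin{corollary}[Sides Are Matched]\label{matched}
If $(y,y')$ is a side of $\phi(\sigma)$ for some $\sigma\in\vis$, then
$(y',y)$ is a side of $\phi(\sigma')$ for some $\sigma'\in\vis$.
\end{corollary}

\begin{proof}
Otherwise $(y,y')$ and $(y',y)$ lie in different $G$-orbits. Let $c$ be $1$
on the first orbit, $-1$ on the second, and $0$ on all other pairs. The
cocycle $c(y_0,y_1)+c(y_1,y_2)+c(y_2,y_0)$ is nonnegative on $\phi(\vis)$ and
positive on $\phi(\sigma)$, contrary to proposition \ref{identity}.
\end{proof}

\section{Pleated surfaces that run together}

After passing to a subsequence, the same pants curves are parabolic for every
$k$. Cut the hyperbolic part of $\partial\Mt$ along the lifts of these
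curves, and call the closures of the pieces \emph{sheets}. A sheet $v$ is
isometric to a convex subset of $\hy^2$. Every nontrivial element of its
stabilizer $\Gamma_v$ has an axis in $v$.

For each $k$ there is a pleated surface for each sheet
\cite[chapters 3 and 8]{Th2}, \cite[\S5.3]{CEG}. This consists of a
hyperbolic plane $H_v$ with an action of $\Gamma_v$, together with a map
$f:H_v\to\hy^3$, having the following properties. We suppress $k$ from the
notation.
\begin{itemize}
\item[(a)] The quotient $H_v/\Gamma_v$ is a complete hyperbolic structure of
finite area on the interior of the oriented surface $v/\Gamma_v$.
\item[(b)] The map $f$ is $1$-Lipschitz and $\rho_k$-equivariant.
\item[(c)] The boundary triangles $\sigma$ in $v$ are realized equivariantly
as positively oriented ideal triangles in $H_v$ with disjoint interiors, and
$f$ maps $\sigma$ isometrically to the ideal triangle with vertices
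$\phi_k(\sigma)$.
\end{itemize}
To construct it, glue the two ideal triangles of each pair of pants with the
shears which they have in $\hy^3$. The completion has a cusp for each
parabolic curve and a boundary geodesic for each loxodromic one. A lift of
such a geodesic maps isometrically onto the invariant geodesic of the
loxodromic element. Glue adjacent pairs of pants by identifying points with
the same image.

The areas in (a) are bounded in terms of $M$. This bound is the source of the
next lemma.

\begin{lemma}[Common Loop]\label{common}
There are constants $L$ and $C$, independent of $k$, with the following
property. Let $\alpha$ and $\beta$ be unit speed geodesics in $H_v$ and $H_w$
such that $d(f\alpha(t),f\beta(t))\le1$ for $0\le t\le L$. Then some
nontrivial element of $\Gamma_v\cap\Gamma_w$ moves each of $\alpha(0)$ and
$\beta(0)$ at most $C$.
\end{lemma}

\begin{proof}
By the area bound, there is a constant $D$ such that every point of every
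$H_v$ is moved at most $D$ by a nontrivial element of $\Gamma_v$. Take
$\epsilon<1$ from (K2) with $R=D+2$. Call a point of $\hy^3$ \emph{thin} if a
nontrivial element of $\rho_k(\Gamma)$ moves it less than $\epsilon$. The
constant $L$ will be chosen below.

Suppose that $f\alpha(t)$ or $f\beta(t)$ is thin for some $t\in[0,L]$. Choose
nontrivial elements $a\in\Gamma_v$ and $b\in\Gamma_w$ which move $\alpha(t)$
and $\beta(t)$, respectively, at most $D$. They commute by (K2). By lemma
\ref{axes} they have the same axis, and are powers of one element
$g\in\Gamma_v\cap\Gamma_w$. A hyperbolic or parabolic isometry of the plane
moves a point no further than its nontrivial powers do. So $g$ moves
$\alpha(0)$ and $\beta(0)$ at most $D+2L$.

Suppose now that none of these points is thin. Then both segments project to
paths in the quotient surfaces along which the injectivity radius is at least
$\epsilon/2$. A $1$-separated subset of either path has at most $n$ points,
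where $n$ depends only on $\epsilon$ and the area bound. We can therefore
choose at most $n$ points on each segment so that, for every $t\in[0,L]$,
$$d(\alpha(t),a_tp_t)\le1,\qquad d(\beta(t),b_tq_t)\le1,$$
with $a_t\in\Gamma_v$, $b_t\in\Gamma_w$, and $p_t,q_t$ among the chosen
points. The isometry $\rho_k(a_t^{-1}b_t)$ takes $f(q_t)$ to within $3$ of
$f(p_t)$. The orbit of $f(q_t)$ is $\epsilon$-separated, so for given $p_t$
and $q_t$ there are at most $m=m(\epsilon)$ such elements.

Put $L=3n^2m$. Two of the times $0,3,6,\dots,L$, say $s<t$, give the same
triple $(p_t,q_t,a_t^{-1}b_t)$. Then
$$g=a_ta_s^{-1}=b_tb_s^{-1}\in\Gamma_v\cap\Gamma_w$$
takes $\alpha(s)$ to within $2$ of $\alpha(t)$, and $\beta(s)$ to within $2$
of $\beta(t)$. It is nontrivial since $t-s\geq3$, and it moves $\alpha(0)$
and $\beta(0)$ at most $2L+2$.
\end{proof}

Let $\sigma\in\vis$ lie in the sheet $v$. To \emph{view $H_v$ from $\sigma$}
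is to identify it with $\hy^2$, for each $k$, so that $\sigma$ is a fixed
positively oriented ideal triangle. If $\alpha$ is a side of this triangle,
with unit speed in either direction, then $f\alpha$ converges to a unit speed
geodesic $\bar\alpha$ in $\hy^3$, because $\sigma$ is visible. Suppose that
nontrivial elements $g_k\in\Gamma_v$ converge, in this view, to an isometry
$g$ of $\hy^2$. We make two observations.
\begin{itemize}
\item[(i)] The triangles $\sigma$ and $g\sigma$ have disjoint interiors, by
(c). So $g$ is neither the identity nor a translation along $\alpha$.
\item[(ii)] If $g$ fixes $\alpha(\infty)$, there is a real number $\lambda$
such that $d(g\alpha(t),\alpha(t+\lambda))\to0$ as $t\to\infty$. By (b), the
sequence $\rho_k(g_k)$ is bounded, and any limit $h$ of it satisfies
$d(h\bar\alpha(t),\bar\alpha(t+\lambda))\to0$. Thus $h$ has translation
length $|\lambda|$. If $\lambda<0$, then $\bar\alpha(\infty)$ is its
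repelling fixed point.
\end{itemize}

\begin{proposition}[Matched Sides Are Adjacent]\label{adjacent}
Let $\sigma,\sigma'\in\vis$, and suppose that $\phi(\sigma)$ and
$\phi(\sigma')$ have two vertices in common. Then $\sigma$ and $\sigma'$ lie
in the same sheet. Viewed from $\sigma$, the triangle $\sigma'$ converges to
an ideal triangle which shares the corresponding two vertices with $\sigma$.
\end{proposition}

\begin{proof}
Let $\alpha\subset H_v$ and $\beta_k\subset H_w$ be the two sides in
question. Parametrize $\beta_k$, in a fixed way relative to $\sigma'$, so
that $f\beta_k$ converges to $\bar\alpha$. We must show that $v=w$ and that
$\beta_k(t)\to\alpha(t)$ for each $t$. For this we may pass to subsequences
freely.

Choose $t_k\to\infty$ so slowly that $d(f\alpha(t),f\beta_k(t))\le1$ for
$|t|\le t_k+L$. Lemma \ref{common} gives a nontrivial element
$g_k\in\Gamma_v\cap\Gamma_w$ which moves $\alpha(t_k)$ and $\beta_k(t_k)$ at
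most $C$. It gives another such element at time $-t_k$.

Suppose that $v\ne w$. Every nontrivial element of $\Gamma_v\cap\Gamma_w$ has
its unique axis in $v\cap w\subset\partial v$, so it is parabolic on $H_v$.
Hence $\Gamma_v\cap\Gamma_w$ is cyclic. Its generator moves both
$\alpha(t_k)$ and $\alpha(-t_k)$ at most $C$, and therefore the whole segment
between them. The generator then subconverges to an isometry fixing both ends
of $\alpha$, contrary to (i). So $v=w$.

We claim that $\beta_k(t_k)\to\alpha(\infty)$. Suppose instead that these
points converge to some $\eta\ne\alpha(\infty)$. Their distance from
$\alpha(0)$ is at least $t_k-1$, by (b), so $\eta$ is at infinity. The
segments from $\alpha(t_k)$ to $\beta_k(t_k)$ converge to the geodesic from
$\alpha(\infty)$ to $\eta$, and $g_k$ moves all their points at most $C$.
Thus $g_k$ subconverges to a translation along that geodesic. Its length
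$|\lambda|$ is positive by (i). By (ii), the translation length of
$\rho_k(g_k)$ also tends to $|\lambda|$.

Since $g_k$ has translation length bounded away from zero and moves
$\alpha(t_k)$ and $\beta_k(t_k)$ at most $C$, both points are at bounded
distance from its invariant geodesic in $H_v$. So there are integers $n_k$
for which $d(g_k^{n_k}\alpha(t_k),\beta_k(t_k))$ is bounded. Applying $f$, we
see that $\rho_k(g_k)^{n_k}$ moves $f\alpha(t_k)$ a bounded distance. Hence
$n_k$ is bounded, and so is $d(\alpha(t_k),\beta_k(t_k))$. This forces
$\eta=\alpha(\infty)$, and the claim follows.

In the same way $\beta_k(-t_k)\to\alpha(-\infty)$. So $\beta_k$ converges to
$\alpha$ as an oriented geodesic, and $\beta_k(s_k)\to\alpha(0)$ for some
$s_k$. Both $f\beta_k(s_k)$ and $f\beta_k(0)$ tend to $\bar\alpha(0)$. As
$f\beta_k$ is a geodesic, $s_k\to0$.
\end{proof}

We can now draw the visible triangles on $\partial\Mt$, in its fixed metric.
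Write $G_y$ for the stabilizer in $G$ of a point $y\in Y$.

\begin{proposition}[Visible Triangles Are Positive]\label{positive}
The group $G$ is nonabelian, so $\rho$ is discrete and faithful. If $y$ is a
vertex of a triangle in $\phi(\vis)$, then $G_y$ is infinite cyclic and has
an axis $l_y$. There is a $G$-equivariant choice of an end $\xi(y)$ of each
$l_y$ with the following property. Whenever $\sigma\in\vis$ lies in the sheet
$v$ and $\phi(\sigma)=(y_0,y_1,y_2)$, the axes $l_{y_i}$ lie in $v$, and
$(\xi(y_0),\xi(y_1),\xi(y_2))$ is a positively oriented ideal triangle
in $v$.
\end{proposition}

\begin{proof}
View $H_v$ from $\sigma$. Let $y$ be a vertex of $\phi(\sigma)$, and let $x$
be the corresponding vertex of $\sigma$ in $\partial\hy^2$. Corollary
\ref{matched} gives triangles $\sigma=\sigma_0,\sigma_1,\sigma_2,\dots$ in
$\vis$ with $\phi(\sigma_i)=(y,u_i,u_{i+1})$. By proposition \ref{adjacent},
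they all lie in $v$ and converge to ideal triangles with vertex $x$.
Consecutive limit triangles are positively oriented and traverse their common
side in opposite directions, so they lie on opposite sides of it. They
therefore form a fan about $x$, and the $\sigma_i$ are distinct.

Since $\vis/G$ is finite, some $b\in G$ takes one $\sigma_i$ to another,
matching the first vertices. Then $b$ is a nontrivial element of
$G_y\cap\Gamma_v$. Viewed from $\sigma$, it converges to a nontrivial
isometry $b_\infty$ fixing $x$. The three vertices of $\sigma$ give three
such isometries. They cannot all commute, since they would then have the same
fixed points, and there would be three of these. So $G$ is nonabelian, and
lemma \ref{subgroup} applies.

By (K1), $G_y$ is abelian. It contains $b$, which has an axis $l_y\subset v$.
By lemma \ref{axes}, $G_y$ is cyclic with axis $l_y$. Choose a generator $a$
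of $G_y$ such that $y$ is the attracting or parabolic fixed point of
$\rho(a)$. In the parabolic case, make the choice once for each $G$-orbit.
Let $\xi(y)$ be the end of $l_y$ toward which $a$ translates.

After inverting $b$ if necessary, it is a positive power of $a$. By (ii), $x$
is not a repelling fixed point of $b_\infty$. Hence the attracting or
parabolic fixed point of $b$ on $\partial H_v$ converges to $x$. For large
$k$, the three fixed points obtained from the three vertices of $\sigma$ are
therefore distinct and in positive cyclic order. The cyclic order of such
fixed points does not depend on the hyperbolic structure of the surface. So
the same holds for $\xi(y_0),\xi(y_1),\xi(y_2)$.
\end{proof}

\section{Proof of compactness}

By lemma \ref{subgroup} and proposition \ref{positive}, theorem \ref{main}
follows from:

\begin{proposition}[Convergence Has Finite Index]\label{index}
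The subgroup $G$ has finite index in $\Gamma$.
\end{proposition}

\begin{proof}
Suppose not. Then $M_G=\Mt/G$ is connected and noncompact, so
$H^3(M_G,\partial M_G;\reals)=0$. Consequently every $2$-form on
$\partial M_G$ extends to a closed $2$-form on $M_G$. Extend the form which
is the area form on the hyperbolic part of the boundary and zero over the
tori. Lifting, we get a closed $G$-invariant form $\Omega$ on $\Mt$. We will
convert it into a cocycle on $Y$.

For each $y\in Y$, choose a contractible $G_y$-invariant submanifold
$B_y\subset\Mt$ on which $\Omega$ vanishes:
\begin{itemize}
\item if $G_y$ is trivial, a point;
\item if $G_y$ is infinite cyclic, its axis if it has one, and otherwise any
invariant smooth copy of $\reals$;
\item if $G_y$ has rank two, a torus plane given by lemma \ref{tori}.
\end{itemize}
Make these choices equivariantly, and so that $B_y$ depends only on the group
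$G_y$ when that group is nontrivial. This is possible because a nontrivial
$G_y$ is its own normalizer in $G$. Indeed, a M\"obius transformation which
interchanges two points has order two, and $\rho(G)$ is torsion-free.

Next, for each $G$-orbit of unordered pairs $\{y,y'\}$, choose a path between
$B_y$ and $B_{y'}$, and translate it by $G$. If a pair has nontrivial
stabilizer, then $B_y=B_{y'}$ by (K1). In that case we take the path inside
$B_y$, and it will not matter which translate is used.

Given distinct points $y_0,y_1,y_2$, join their three paths by arcs in the
$B_{y_i}$ to form a loop. Let $\Theta(y_0,y_1,y_2)$ be the integral of
$\Omega$ over a disk bounded by this loop. It does not depend on the disk,
since $\Mt$ is contractible. It does not depend on the arcs, since each $B_y$
is contractible and $\Omega$ vanishes on it. Set $\Theta=0$ on triples with a
repeated point. Then $\Theta$ is alternating and $G$-invariant. It is also a
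cocycle: for four distinct points, the four disks, together with four disks
in the $B_{y_i}$, form the boundary of a truncated tetrahedron, and the
integral of $\Omega$ over this sphere is zero.

It remains to choose the paths well when $(y,y')$ is a side of
$\phi(\sigma)$ for some $\sigma\in\vis$. There are finitely many orbits of
such pairs. The sheet $v$ of $\sigma$ is determined by $\{y,y'\}$, by
proposition \ref{adjacent}. The geodesic in $v$ from $\xi(y)$ to $\xi(y')$ is
asymptotic to $B_y=l_y$ at one end and to $B_{y'}=l_{y'}$ at the other. Take
a long segment of it, and join its ends to these axes by short geodesic arcs.
(If $l_y=l_{y'}$, this path lies in $B_y$, as required.)

The loop for $\phi(\sigma)$ now lies in $v$, where $\Omega$ is the area form.
It follows the boundary of the positively oriented ideal triangle of
proposition \ref{positive}, except far out toward the three vertices, where
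the difference in area is as small as we please. If the segments are long
enough, $\Theta(\phi(\sigma))$ is therefore close to $\pi$ for every
$\sigma\in\vis$. Since $\vis$ is nonempty, this contradicts proposition
\ref{identity}.
\end{proof}

\section{Manifolds with prescribed cusps}\label{cusps}

Let $P\subset\partial M$ be a compact subsurface whose components are
$\pi_1$-injective and have Euler characteristic zero. Suppose that $P$
contains every torus and Klein bottle in $\partial M$. The pair $(M,P)$ is an
\emph{acylindrical pared manifold} if
\begin{itemize}
\item[(a)] the components of $\partial M-P$ are $\pi_1$-injective;
\item[(b)] every cylinder with both ends in $P$ is homotopic into $P$, as a
map to $(M,P)$;
\item[(c)] every cylinder with both ends in $\partial M-P$ is homotopic into
$\partial M$, as a map to $(M,\partial M)$.
\end{itemize}
Let $\AH(M,P)\subset\AH(M)$ consist of the representations for which all
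essential loops in $P$ are parabolic.

\begin{theorem}[Pared Acylindrical Implies Compact]\label{pared}
The space $\AH(M,P)$ is compact for every acylindrical pared manifold
$(M,P)$.
\end{theorem}

\begin{proof}
Parabolic elements remain parabolic in a faithful limit, so again we need
only find a convergent subsequence. Pass to a finite cover and dispose of the
case of finite volume as before. The cores of the annuli of $P$ are essential
and, by (b), pairwise nonparallel. Make them geodesic and include them among
the pants curves. They are parabolic for every $k$, so the sheets are simply
connected by (a).

Add to the definition of an axis the requirement that it cross no lift of
these cores. Every geodesic in a sheet meets this requirement. The ends of
the cylinder in the proof of lemma \ref{axes} can now be pushed into
$\partial M-P$, so that lemma follows from (c). Lemma \ref{tori} is proved
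below for pared manifolds. The rest of the argument used acylindricity only
through these two lemmas, and it applies without change.
\end{proof}

\begin{proof}[Proof of lemma \ref{tori}]
In the setting of theorem \ref{main}, let $P$ be the union of the boundary
tori. Let $S$ be the closure of $\partial M-P$. For a subgroup $K$ and a
subset $X\subset M$, write $X_K$ for the preimage of $X$ in $M_K=\Mt/K$.
Homology will have real coefficients.

Suppose that a maximal abelian subgroup $A$ of rank two preserves no torus
plane. By lemma \ref{axes}, its nontrivial elements have no axes. So for each
$K\subset A$ the components of $S_K$ are simply connected, and Lefschetz
duality gives
\begin{equation}\label{duality}
H^1_c(M_K,P_K)\cong H_2(M_K,S_K)\cong H_2(K).
\end{equation}
The group on the left is unchanged by a homotopy equivalence of the compact
pair $(M,P)$.

By acylindricity, the groups of the components of $P$ are maximal abelian and
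pairwise nonconjugate. Together with $A$, they define distinct cusps of
$\hy^3/\rho_1(\Gamma)$. Remove open neighborhoods of these cusps. The
relative core theorem \cite{Mc} says that an irreducible $3$-manifold with
finitely generated fundamental group has a compact submanifold, whose
inclusion is a homotopy equivalence, meeting the boundary in any prescribed
compact subsurface. Choose such a core $M'$ meeting the boundary in a copy
$P'$ of $P$ and in the torus $T$ of the cusp $A$. Then $(M',P')$ is homotopy
equivalent to $(M,P)$. Let $S'$ be the closure of $\partial M'-P'$, so that
$T$ is a component of $S'$. By \eqref{duality} and duality in $M'$,
$$H_2(M'_K,S'_K)\cong H_2(K)\qquad\text{for all }K\subset A.$$

For $K$ trivial or cyclic, this shows that $H_1(S'_K)\to H_1(K)$ is
injective. The trivial case says that all components of the preimage of $S'$
in the universal cover are simply connected. The cyclic case then says that a
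nontrivial element of $A$ preserves only one of them, the $A$-invariant plane
over $T$. So $S'_A$ consists of simply connected pieces and one copy of $T$,
whose inclusion in $M'_A$ is a homotopy equivalence. Hence
$H_2(M'_A,S'_A)=0$, whereas $H_2(A)\ne0$. This is a contradiction.
\end{proof}

\end{document}
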